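\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The Maximum Number of Longest and Maximal Common Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sequences can have exponentially many distinct longest common subsequences (LCSs). The largest possible number, for sequences of total length $t$, determines the worst-case cost of listing them. Greenberg showed in 2003 that its growth rate lies between $3^{1/6}\approx1.201$ and $4^{1/5}\approx1.320$. To our knowledge, this gap has remained open.

In this paper we close the gap and also find the polynomial factor: the maximum is $\Theta(4^{t/5}/\sqrt t)$. The same answer holds for maximal common subsequences and for every alphabet of at least five symbols. We further prove that the growth rate is $3^{1/4}$ over four symbols and $\sqrt\psi\approx1.211$ over two symbols, where $\psi^3=\psi^2+1$. For three symbols we obtain bounds only. Finally, over large alphabets we determine, up to a polynomial factor, the number of channels needed to reconstruct a word of an $(\ell-1)$-deletion-correcting code from $\ell$ deletions, for every $\ell$ and every length.
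\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{reenberg} studied in 2003 how many distinct longest common subsequences two sequences can have \cite{Greenberg}. The question comes from sequence comparison. There are algorithms that list all LCSs in time essentially proportional to their output \cite{Rick,Greenberg2}, so their worst-case running time is decided by the largest possible output. The same holds, up to a polynomial factor, for the listing of maximal common subsequences \cite{Conte}.

Let $\cL(\x,\y)$ be the set of LCSs of $\x$ and $\y$. Let $\cM(\x,\y)$ be the set of their \emph{maximal} common subsequences, which are those contained in no longer common subsequence. We study
\begin{equation}
\Lambda_q(t)=\max_{|\x|+|\y|\leqslant t}|\cL(\x,\y)|,\qquad
\Gamma_q(t)=\max_{|\x|+|\y|\leqslant t}|\cM(\x,\y)|,\label{eq:def}
\end{equation}
where $\x$ and $\y$ range over $q$-ary sequences. We write $\Lambda(t)=\max_q\Lambda_q(t)$.

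Greenberg \cite{Greenberg} proved that $\Lambda(t)\leqslant4^{t/5}$, and that $\Lambda(t)\geqslant3^{t/6}$ when $6$ divides $t$. Sequences without repeated symbols cannot improve this lower bound. Their LCSs are maximum cliques of a graph on at most $t/2$ vertices, so the theorem of Moon and Moser \cite{Moon} applies.

The same quantity arises in Levenshtein's sequence reconstruction problem \cite{Levenshtein}, which asks for the largest intersection of two deletion balls with centers at a given minimum distance. When the radius equals that distance, the intersection is a set of LCSs. Gabrys and Yaakobi \cite{Gabrys} solved the binary reconstruction problem at distance two. Wang, Li and Fu solved the ternary case \cite{Wang} and then studied larger alphabets \cite{Wang2}. Pham, Goyal and Kiah \cite{Pham} showed that binary sequences of length $n$ at distance $\ell$ have at most $\binom{2\ell}{\ell}$ LCSs, and that this is attained when $n\geqslant4\ell-2$. Related bounds were obtained by Alon \emph{et al.} \cite{Alon} and by Sun and Ge \cite{Sun}. The bound $\binom{2\ell}{\ell}$ does not involve the length, so it does not settle (\ref{eq:def}).

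In this paper we show that
\[
\Lambda(t)=\Theta\!\left(\frac{4^{t/5}}{\sqrt t}\right),
\]
and that
\[
\lim_{t\to\infty}\Lambda_q(t)^{1/t}=\lim_{t\to\infty}\Gamma_q(t)^{1/t}=
\begin{cases}
\sqrt\psi=1.2106\ldots,&\text{if }q=2,\\
3^{1/4}=1.3160\ldots,&\text{if }q=4,\\
4^{1/5}=1.3195\ldots,&\text{if }q\geqslant5.
\end{cases}
\]
Thus two sequences of length $n$ can have about $1.741^n$ LCSs, while the earlier construction gives about $1.442^n$. As a small example, $1234012340$ and $4321043210$ have $44$ LCSs, and two sequences of length $10$ without repeated symbols have at most $36$. For $q=3$ we place the growth rate between $1.2752$ and $1.3$, but we do not determine it.

We follow the method of Wang, Li and Fu \cite{Wang}, who build on \cite{Gabrys}. They split a set of common subsequences by prefix, embed each prefix at its first occurrence, and use the fact that different symbols first occur at different positions. The resulting recursion is then compared with the exact recursion of a periodic sequence. One of their extremal pairs begins with $012012$ and $102102$, which run through the alphabet in opposite cyclic orders. Our constructions continue this pattern along the whole length, over any alphabet and with longer runs. Splitting by the first symbol also underlies Greenberg's upper bound. We add two things to it: a random-walk weight that yields the factor $1/\sqrt t$, and an analysis of several consecutive splits that handles small alphabets.

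Section~\ref{sec2} fixes notation and states the results. Section~\ref{sec3} gives the constructions, and Section~\ref{sec4} proves the upper bounds. Section~\ref{sec5} states what remains open. The case analyses for small alphabets are in the appendices.

\section{Definitions and Preliminaries}\label{sec2}

We identify the alphabet with $\mathbb Z_q=\{0,1,\ldots,q-1\}$, where $q\geqslant2$. For a sequence $\x=(x_1,\ldots,x_m)$ we write $|\x|=m$ and $\x_{[i,j]}=(x_i,\ldots,x_j)$. Concatenation is denoted by $\circ$. A \emph{run} is a maximal block of equal consecutive symbols. Every LCS is maximal, so $\Lambda_q(t)\leqslant\Gamma_q(t)$. If $\x$ and $\y$ share no symbol, then $\cL(\x,\y)$ and $\cM(\x,\y)$ consist of the empty sequence.

For $\x,\y\in\mathbb Z_q^n$, the \emph{Levenshtein distance} $d_L(\x,\y)$ is $n$ minus the length of an LCS. Let $D_s(\x)$ be the set of subsequences of $\x$ of length $n-s$, and put
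\[
N_q(n,\ell,s)=\max\{|D_s(\x)\cap D_s(\y)|:\x,\y\in\mathbb Z_q^n,\ d_L(\x,\y)\geqslant\ell\}.
\]
Then $N_q(n,\ell,s)+1$ is the least number of distinct outputs of the $s$-deletion channel that identifies the transmitted word in every $(\ell-1)$-deletion-correcting code \cite{Levenshtein}. The set $D_\ell(\x)\cap D_\ell(\y)$ is empty if $d_L(\x,\y)>\ell$, and equals $\cL(\x,\y)$ if $d_L(\x,\y)=\ell$.

We record the two closest earlier results. Neither is used in our proofs.

\begin{theorem}[Greenberg \cite{Greenberg}]
We have $\Lambda(t)\leqslant4^{t/5}$ for all $t$, and $\Lambda(t)\geqslant3^{t/6}$ if $6\mid t$.
\end{theorem}

\begin{theorem}[Pham, Goyal and Kiah \cite{Pham}]
If $\ell\geqslant1$ and $n\geqslant4\ell-2$, then $N_2(n,\ell,\ell)=\binom{2\ell}{\ell}$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $C_1,C_2>0$ such that, for all $q\geqslant5$ and $t\geqslant1$,
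\[
C_1\frac{4^{t/5}}{\sqrt t}\leqslant\Lambda_q(t)\leqslant\Gamma_q(t)\leqslant C_2\frac{4^{t/5}}{\sqrt t}.
\]
The lower bound is attained by sequences of lengths $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$.
\end{theorem}

For smaller alphabets, let $\psi=1.4655\ldots$ be the real root of $\psi^3=\psi^2+1$. Let $\rho=1.2752\ldots$ be the positive root of $\rho^8=\rho^4+\rho^3+\rho+1$.

\begin{theorem}\label{thm:small}
As $t\to\infty$,
\begin{align*}
\Omega(3^{t/4}/\sqrt t)&\leqslant\Lambda_4(t)\leqslant\Gamma_4(t)\leqslant O(3^{t/4}),\\
\Omega(\rho^t/t^2)&\leqslant\Lambda_3(t)\leqslant\Gamma_3(t)\leqslant O(1.3^t),\\
\Omega(\psi^{t/2}/t^2)&\leqslant\Lambda_2(t)\leqslant\Gamma_2(t)\leqslant O(\psi^{t/2}).
\end{align*}
\end{theorem}

The last result prescribes the length of the LCS as well. It places no restriction on the ratio $\ell/n$.

\begin{theorem}\label{thm:rec}
Let $0\leqslant\ell<n$ and $L=n-\ell$. Write $2n=(k+1)L+p$ with integers $k\geqslant1$ and $0\leqslant p<L$, and put $B=k^{L-p}(k+1)^p$. Then $N_q(n,\ell,\ell)\leqslant B$ for every $q$, and $N_q(n,\ell,\ell)\geqslant B/(2n)^2$ for $q\geqslant2k+3$.
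\end{theorem}

\section{Lower Bounds on $\Lambda_q(t)$}\label{sec3}

All our lower bounds come from one family of pairs. Fix integers $q\geqslant2$ and $r\geqslant1$. Define $\x^{(m)}$, of length $m$, and $\y^{(R)}$, of length $rR$, by
\[
x_i=i\bmod q,\qquad y_j=-\lceil j/r\rceil\bmod q.
\]
The first sequence climbs through the alphabet cyclically. The second descends, and has $R$ runs of length $r$. Up to a shift, the case $q=r=2$ is the pair used in \cite{Pham}.

A \emph{block} is a pair of integers $(d,e)$ with $1\leqslant d\leqslant q-1$ and $0\leqslant e\leqslant r-1$.

\begin{lemma}\label{lm:pair}
Every common subsequence of $\x^{(m)}$ and $\y^{(R)}$ has length at most $(m+R)/q$. Every list of blocks $(d_1,e_1),\ldots,(d_h,e_h)$ with
\begin{equation}
\sum_u(q-d_u+qe_u)\leqslant m,\qquad\sum_ud_u\leqslant R\label{eq:blocks}
\end{equation}
gives a common subsequence of length $\sum_u(1+e_u)$, and different lists give different subsequences. If both inequalities in (\ref{eq:blocks}) are equalities, this subsequence is an LCS.
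\end{lemma}
\begin{proof}
The symbol $x_i$ equals the symbol of the $k$-th run of $\y^{(R)}$ exactly when $q\mid i+k$. Along an embedding of a common subsequence, $i$ increases strictly and $k$ does not decrease. The values $i+k$ are therefore distinct positive multiples of $q$, each at most $m+R$. This proves the first claim.

Given a list of blocks, start with $i=k=0$. For a block $(d,e)$, increase $k$ by $d$ and $i$ by $q-d$, and match $x_i$ with the first symbol of run $k$. Then, $e$ times, increase $i$ by $q$ and match $x_i$ with the next symbol of that run. We have $q\mid i+k$ throughout, and (\ref{eq:blocks}) keeps us inside both sequences.

The block contributes $1+e$ copies of the symbol $-k$. This symbol differs from the preceding one, taken to be $0$ at the start, by $-d\not\equiv0\pmod q$. Hence the subsequence determines the list. If equality holds twice in (\ref{eq:blocks}), then $\sum_u(1+e_u)=(m+R)/q$.
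\end{proof}

We first take $r=1$. Let $C(q,L)$ be the coefficient of $X^{\lceil qL/2\rceil}$ in $(X+X^2+\cdots+X^{q-1})^L$.

\begin{lemma}\label{lm:balanced}
Let $t\geqslant0$ and $L=\lfloor t/q\rfloor$. There are $q$-ary sequences of lengths $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ whose LCSs have length $L$ and number at least $C(q,L)$. Moreover,
\[
C(q,L)\geqslant\frac{(q-1)^L}{(q-2)L+1},\qquad\text{and}\qquad C(q,L)=\Omega\!\left(\frac{(q-1)^L}{\sqrt{L+1}}\right)\text{ for fixed }q.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:pair} with $r=1$, $m=\lfloor t/2\rfloor$ and $R=\lceil t/2\rceil$. No common subsequence is longer than $L$. There are $C(q,L)$ lists of $L$ blocks with $\sum_ud_u=\lceil qL/2\rceil$, and all of them satisfy (\ref{eq:blocks}).

A product of polynomials with nonnegative, symmetric and unimodal coefficients again has these properties \cite{Stanley}. So $C(q,L)$ is the largest of $(q-2)L+1$ coefficients whose sum is $(q-1)^L$. For fixed $q$, Chebyshev's inequality shows that $O(\sqrt{L+1})$ of the coefficients carry at least half of this sum.
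\end{proof}

Over two or three symbols, longer runs do better.

\begin{lemma}\label{lm:runs}
Fix $q$ and $r$, and suppose that $\beta\in(0,1)$ satisfies
\begin{equation}
\sum_{d=1}^{q-1}\sum_{e=0}^{r-1}\beta^{\,q+(r-1)d+qe}=1.\label{eq:char}
\end{equation}
Then $\Lambda_q(t)=\Omega(\beta^{-t}/t^2)$.
\end{lemma}
\begin{proof}
Define the size of a block $(d,e)$ to be the exponent in (\ref{eq:char}), and let $c$ be the largest size. Let $A(t)$ count the lists of blocks of total size at most $t$. We claim that $A(t)\geqslant\beta^{c-t}$ for all $t\geqslant0$. For $t<c$ this holds because of the empty list. For $t\geqslant c$ it follows by induction, on splitting the lists by their first block and using (\ref{eq:char}).

To each list attach the pair $(m,R)$ that gives equality in (\ref{eq:blocks}). The total size of the list is then $m+rR$, so at most $(t+1)^2$ pairs occur. Some pair is attached to at least $A(t)/(t+1)^2$ lists. By Lemma~\ref{lm:pair}, these lists give distinct LCSs of $\x^{(m)}$ and $\y^{(R)}$.
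\end{proof}

\begin{theorem}\label{thm:lower}
The lower bounds in Theorems~\ref{thm:main}, \ref{thm:small} and \ref{thm:rec} hold.
\end{theorem}
\begin{proof}
Lemma~\ref{lm:balanced} with five symbols gives the bound in Theorem~\ref{thm:main}, and with four symbols it gives the bound for $\Lambda_4(t)$.

For $(q,r)=(3,2)$, Eq.~(\ref{eq:char}) reads $\beta^4+\beta^5+\beta^7+\beta^8=1$, so $\beta=1/\rho$. For $(q,r)=(2,3)$ it reads
\[
0=\beta^4+\beta^6+\beta^8-1=(1+\beta^2)(\beta^2+\beta^6-1),
\]
so $\beta=\psi^{-1/2}$. Lemma~\ref{lm:runs} now gives the bounds for $\Lambda_3(t)$ and $\Lambda_2(t)$.

For Theorem~\ref{thm:rec}, take two pairs from Lemma~\ref{lm:balanced} on disjoint alphabets. The first has $k+1$ symbols and total length $(k+1)(L-p)$. The second has $k+2$ symbols and total length $(k+2)p$. The two total lengths add up to $2n$, so they have the same parity. After exchanging the members of the second pair if necessary, concatenating the pairs gives two sequences of length $n$.

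Since the alphabets are disjoint, the LCSs of the new pair are the concatenations of an LCS of the first pair with an LCS of the second. They have length $L$, and there are at least $C(k+1,L-p)\,C(k+2,p)\geqslant B/(2n)^2$ of them.
\end{proof}

\section{The upper bound}\label{sec4}

Let $\x$ and $\y$ have lengths $m$ and $n$. For a symbol $a$ that occurs in both, let $i_a$ and $j_a$ be its first positions in $\x$ and $\y$. The \emph{cost} of $a$ is $c_a=i_a+j_a$, and the \emph{$a$-child} of $(\x,\y)$ is the pair $(\x_{[i_a+1,m]},\y_{[j_a+1,n]})$.

We call $a$ \emph{admissible} if no symbol $b$ has both $i_b<i_a$ and $j_b<j_a$. Admissible symbols correspond to the first layer of minimal matches in Hirschberg's algorithm \cite{Hirschberg}. From now on, ``the children'' of a pair are its $a$-children for admissible $a$. If $x_1=y_1$, there is just one child, and its cost is $2$.

The first lemma is the prefix decomposition of \cite{Gabrys,Wang}, restricted to maximal subsequences.

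\begin{lemma}\label{lm:prefix}
Suppose that $\x$ and $\y$ share a symbol. Every $\z\in\cM(\x,\y)$ has the form $a\circ\z'$, where $a$ is admissible and $\z'$ is a maximal common subsequence of the $a$-child. If $\z$ is an LCS, then $\z'$ is an LCS of the $a$-child.
\end{lemma}
\begin{proof}
The sequence $\z$ is nonempty, so $\z=a\circ\z'$. A sequence $a\circ\mathbf u$ is a common subsequence of $\x$ and $\y$ if and only if $\mathbf u$ is a common subsequence of the $a$-child. This gives both assertions about $\z'$. If $i_b<i_a$ and $j_b<j_a$, then $b\circ\z$ is a common subsequence, contrary to maximality.
\end{proof}

Call a pair \emph{$k$-perfect} if $\x$ begins with $k$ distinct symbols and $\y$ begins with the same symbols in reverse order. Those $k$ symbols are then the admissible ones, and each has cost $k+1$.

\begin{lemma}\label{lm:offset}
Suppose that a pair has exactly $k\geqslant1$ admissible symbols.
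\begin{enumerate}
\item Each has cost at least $k+1$. Unless the pair is $k$-perfect, one has cost at least $k+2$.
\item Let $\beta=3^{-1/4}$ and $\sigma=\sum_a\beta^{c_a}$, the sum being over admissible $a$. Then $\sigma\leqslant1$ unless the pair is $4$-perfect. If $k\leqslant4$ and the pair is neither $3$-perfect nor $4$-perfect, then $\sigma<0.96$.
\end{enumerate}
\end{lemma}
\begin{proof}
Different symbols have different first positions. List the admissible symbols in increasing order of $i_a$. By admissibility, $j_a$ then decreases. The $u$-th symbol therefore has $i_a\geqslant u$ and $j_a\geqslant k+1-u$. If equality holds throughout, the pair is $k$-perfect. This proves 1).

For $k=1,2,3,5$, the value $k\beta^{k+1}$ is at most $0.58$, $0.88$, $1$ and $0.97$, respectively, and it decreases for $k\geqslant5$. For $k=3,4$ and a pair that is not $k$-perfect, we have $\sigma\leqslant2\beta^4+\beta^5<0.92$ and $\sigma\leqslant3\beta^5+\beta^6<0.96$, respectively.
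\end{proof}

Thus only $4$-perfect pairs can sustain a growth rate above $3^{1/4}$. At such a pair, the four children change the difference of the two lengths by $\pm1$ and $\pm3$. The next proof keeps track of this difference with a random walk.

\begin{theorem}\label{thm:upper}
Two sequences of total length $t$, over any alphabet, have $O(4^{t/5}/\sqrt{t+1})$ maximal common subsequences.
\end{theorem}
\begin{proof}
Define $\varepsilon>0$ by $4^{-1/5}e^{4\varepsilon}=3^{-1/4}$, which is possible because $4^{1/5}>3^{1/4}$. Let $S_k$ be the sum of the first $k$ terms of a sequence of independent uniform elements of $\{-3,-1,1,3\}$. For integers $k\geqslant0$ and $d$, put
\[
g_k(d)=\mathbb E\,e^{-\varepsilon|d+S_k|}.
\]
Conditioning on one step gives
\begin{equation}
g_{k+1}(d)=\tfrac14\big(g_k(d-3)+g_k(d-1)+g_k(d+1)+g_k(d+3)\big).\label{eq:harm}
\end{equation}
Since $|S_k-S_{k'}|\leqslant3|k-k'|$, the triangle inequality gives
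\begin{equation}
g_{k'}(d')\leqslant e^{\varepsilon(|d-d'|+3|k-k'|)}g_k(d).\label{eq:lip}
\end{equation}
For $m,n\geqslant0$ and $t=m+n$, define
\[
F(m,n)=4^{t/5}\,g_{\lfloor t/5\rfloor}(m-n).
\]
We prove by induction on $t$ that $|\cM(\x,\y)|\leqslant F(m,n)$ whenever $|\x|=m$ and $|\y|=n$. There are three cases.

\textbf{Case A:} The sequences share no symbol. Then $|\cM(\x,\y)|=1$. Also $|m-n+S_{\lfloor t/5\rfloor}|\leqslant4t$, so
\[
F(m,n)\geqslant4^{t/5}e^{-4\varepsilon t}=3^{t/4}\geqslant1.
\]

\textbf{Case B:} The pair is $4$-perfect. Its children have lengths $(m-u,n-5+u)$ for $u=1,2,3,4$. By Lemma~\ref{lm:prefix} and Eq.~(\ref{eq:harm}),
\[
|\cM(\x,\y)|\leqslant\sum_{u=1}^4F(m-u,n-5+u)=4^{t/5-1}\sum_{u=1}^4g_{\lfloor t/5\rfloor-1}(m-n+5-2u)=F(m,n).
\]

\textbf{Case C:} The sequences share a symbol and the pair is not $4$-perfect. Passing to the $a$-child changes each of $m-n$ and $\lfloor t/5\rfloor$ by at most $c_a$. By (\ref{eq:lip}),
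\[
F(m-i_a,n-j_a)\leqslant4^{-c_a/5}e^{4\varepsilon c_a}F(m,n)=3^{-c_a/4}F(m,n).
\]
Sum over the admissible symbols and apply Lemmas~\ref{lm:prefix} and \ref{lm:offset}. This gives $|\cM(\x,\y)|\leqslant F(m,n)$ and completes the induction.

Each step of the walk can be written as $2U+V$, where $U$ and $V$ are independent uniform signs. Conditioning on all the $U$'s shows that
\[
\max_v\Pr(S_k=v)\leqslant2^{-k}\binom{k}{\lfloor k/2\rfloor}=O(1/\sqrt{k+1}).
\]
Since $\sum_{v\in\mathbb Z}e^{-\varepsilon|v|}$ is finite, $g_k(d)=O(1/\sqrt{k+1})$ uniformly in $d$. The theorem follows.
\end{proof}

The same recursion can keep track of the length of the LCS.

\begin{lemma}\label{lm:length}
Let $k\geqslant1$, $\gamma=k/(k+1)$ and $K=k\gamma^{k+1}$. If $|\x|+|\y|=t$ and the LCSs have length $L$, then $|\cL(\x,\y)|\leqslant K^L\gamma^{-t}$.
\end{lemma}
\begin{proof}
Since $(h+1)\gamma/h\geqslant1$ exactly when $h\leqslant k$, we have $h\gamma^{h+1}\leqslant K$ for all integers $h\geqslant1$. We use induction on $L$, the case $L=0$ being clear. Suppose that there are $h$ admissible symbols. By Lemma~\ref{lm:prefix}, only children with LCSs of length $L-1$ contribute. By Lemma~\ref{lm:offset}, each child has total length at most $t-h-1$. Hence
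\[
|\cL(\x,\y)|\leqslant hK^{L-1}\gamma^{h+1-t}\leqslant K^L\gamma^{-t}.\qedhere
\]
\end{proof}

We turn to $q\leqslant4$. A single split can then still be better than the true growth rate, but such splits cannot follow one another freely. To exploit this, we combine several splits, as in the analysis of branching algorithms \cite{Fomin}.

A \emph{state} is a pair of infinite $q$-ary sequences, each containing every symbol infinitely often. Costs, admissible symbols, children and perfect states are defined as before. Every state has a child.

The \emph{tree} of a state $s$ has as nodes the finite sequences $\z$ such that $z_1$ is admissible in $s$, $z_2$ is admissible in the $z_1$-child, and so on. The root is the empty sequence. Write $s_\z$ for the state reached at $\z$, and $c(\z)$ for the sum of the costs on the way.

A \emph{cut} is a finite set of nodes that meets every infinite path from the root exactly once. It is \emph{proper} if it does not contain the root, and its \emph{depth} is the greatest length of its nodes. Given $\beta\in(0,1)$ and a function $\phi$ from states to $[1,2]$, the \emph{weight} of a cut is the sum of $\beta^{c(\z)}\phi(s_\z)$ over its nodes.

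\begin{lemma}\label{lm:cut}
Suppose that, for some constant $H$, every state $s$ has a proper cut of depth at most $H$ and weight at most $\phi(s)$. Then $\Gamma_q(t)=O(\beta^{-t})$.
\end{lemma}
\begin{proof}
Let $|\x|+|\y|\leqslant t$, and extend $(\x,\y)$ to a state $s$. A symbol that is admissible for a finite pair stays admissible, with the same cost, in any extension. By repeated use of Lemma~\ref{lm:prefix}, every member of $\cM(\x,\y)$ is a node of cost at most $t$ in the tree of $s$. We count all such nodes.

Fix a cut as in the hypothesis for every state. Mark the root. Whenever $\z$ is marked, also mark the nodes $\z\circ\mathbf u$ with $\mathbf u$ in the cut of $s_\z$. The weight $\beta^{c(\z)}\phi(s_\z)$ of a marked node is at least the total weight of the nodes marked from it. Hence a set of marked nodes, none of which is a prefix of another, has total weight at most $\phi(s)\leqslant2$.

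The marked nodes of a given cost $\tau$ form such a set, so there are at most $2\beta^{-\tau}$ of them. Every node lies fewer than $H$ levels below a marked node. The number of nodes of cost at most $t$ is therefore at most $q^H\sum_{\tau\leqslant t}2\beta^{-\tau}=O(\beta^{-t})$.
\end{proof}

The next three lemmas supply the cuts. They are proved in Appendices~\ref{appA}, \ref{appB} and \ref{appC}.

\begin{lemma}\label{lm:q4}
The hypothesis of Lemma~\ref{lm:cut} holds for $q=4$ and $\beta=3^{-1/4}$, with $\phi=1.03$ on $4$-perfect states and $\phi=1$ on all others.
\end{lemma}

\begin{lemma}\label{lm:q3}
The hypothesis of Lemma~\ref{lm:cut} holds for $q=3$, $\beta=1/1.3$ and $\phi\equiv1$.
\end{lemma}

\begin{lemma}\label{lm:q2}
The hypothesis of Lemma~\ref{lm:cut} holds for $q=2$, $\beta=\psi^{-1/2}$ and $\phi\equiv1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:small} and \ref{thm:rec}]
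The lower bounds are Theorem~\ref{thm:lower}. The upper bound in Theorem~\ref{thm:main} follows from Theorem~\ref{thm:upper}, since $4^{t/5}/\sqrt{t+1}$ is increasing for $t\geqslant1$. The upper bounds in Theorem~\ref{thm:small} follow from Lemmas~\ref{lm:cut}--\ref{lm:q2}. For Theorem~\ref{thm:rec}, Lemma~\ref{lm:length} gives
\[
N_q(n,\ell,\ell)\leqslant K^L\gamma^{-2n}=k^L\gamma^{-p}=B.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec5}

We determined the maximum number of longest, and of maximal, common subsequences of two sequences of total length $t$ up to a constant factor, for every alphabet of at least five symbols. For two and four symbols we determined it up to a polynomial factor. In each of these cases the bound is attained by a sequence that climbs cyclically through an alphabet, paired with one that descends in runs of a fixed length.

The growth rate over three symbols remains open. So does the binary growth rate for two sequences of the same length, since our binary construction does not keep the lengths equal. For three symbols we expect the construction of Section~\ref{sec3} with $r=2$ to be optimal.

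\begin{conjecture}
Both $\Lambda_3(t)^{1/t}$ and $\Gamma_3(t)^{1/t}$ tend to $\rho=1.2752\ldots$ as $t\to\infty$.
\end{conjecture}

\appendices

\section{Proof of Lemma~\ref{lm:q4}}\label{appA}

In all three appendices we write $s\preceq w$ if the state $s$ has a cut, proper or not, of weight at most $w$. The root alone is a cut, so $s\preceq\phi(s)$. If $s_a\preceq w_a$ for every child $s_a$, then $s$ has a proper cut of weight at most $\sum_a\beta^{c_a}w_a$. Every cut built below has depth at most $5$. We put $\sigma(s)=\sum_a\beta^{c_a}$, the sum being over admissible symbols.

\begin{proof}
Here $\beta^4=1/3$, $\beta^2<0.5774$, $\beta^3<0.4387$ and $\beta^5<0.2533$. The children of any state $s$ form a proper cut of weight at most $1.03\,\sigma(s)$.

\textbf{Case A:} The state is neither $3$-perfect nor $4$-perfect. By Lemma~\ref{lm:offset}, this cut has weight less than $1.03\cdot0.96<1$.

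\textbf{Case B:} The state is $4$-perfect. For $1\leqslant u\leqslant4$, the $u$-th child is
\[
\big((x_{u+1},x_{u+2},\ldots),\ (y_{6-u},y_{7-u},\ldots)\big),
\]
and $y_{5-u}=x_u$. Suppose that children $u$ and $u+1$ are both $4$-perfect. Then $(x_{u+1},\ldots,x_{u+4})$ and $(x_{u+2},\ldots,x_{u+5})$ each list all four symbols, so $x_{u+5}=x_{u+1}$. Perfection of child $u+1$ also gives $x_{u+5}=y_{5-u}=x_u$. This is impossible, since $x_u\neq x_{u+1}$.

So at most two children are $4$-perfect. The children form a cut of weight at most $\beta^5(2+2\cdot1.03)<1.03$.

\textbf{Case C:} The state is $3$-perfect. Write $\x=(a,b,c,x_4,\ldots)$ and $\y=(c,b,a,y_4,\ldots)$, and let $d$ be the fourth symbol. The children are
\begin{equation}
s_a=\big((b,c,x_4,\ldots),(y_4,\ldots)\big),\quad
s_b=\big((c,x_4,\ldots),(a,y_4,\ldots)\big),\quad
s_c=\big((x_4,\ldots),(b,a,y_4,\ldots)\big).\label{eq:children}
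\end{equation}
If none of them is $4$-perfect, they form a cut of weight $3\beta^4=1$. Otherwise we find a child $s'$ with $s'\preceq0.87$. This gives a proper cut of weight at most $(2\cdot1.03+0.87)/3<1$. Exchanging $\x$ and $\y$ exchanges $s_a$ and $s_c$, so two subcases suffice.

\textbf{Case C1:} $s_b$ is $4$-perfect. Then $x_6=a$, $\{x_4,x_5\}=\{b,d\}$ and $y_4=x_5$. Hence $x_4=b$ or $y_4=b$, and the two sequences of $s_c$ or of $s_a$ begin with the same symbol. That child satisfies $s'\preceq1.03\beta^2<0.87$.

\textbf{Case C2:} $s_a$ is $4$-perfect. Then $\{x_4,x_5\}=\{a,d\}$ and $(y_4,y_5,y_6,y_7)=(x_5,x_4,c,b)$.
\begin{itemize}
\item If $x_4=d$, then $s_b=((c,d,a,\ldots),(a,a,d,c,b,\ldots))$. Its admissible symbols are $c,d,a$, with costs $5,5,4$.
\item If $x_4=a$, then $s_b=((c,a,d,\ldots),(a,d,a,c,b,\ldots))$. Its admissible symbols are $c,a$, with costs $5,3$.
\end{itemize}
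In both cases $\sigma(s_b)<0.84$, so $s_b\preceq1.03\cdot0.84<0.87$.
\end{proof}

\section{Proof of Lemma~\ref{lm:q3}}\label{appB}

\begin{proof}
Here $\beta^2<0.592$, $\beta^3<0.456$, $\beta^4<0.351$, $\beta^5<0.270$ and $\beta^6<0.208$. If $s$ is not $3$-perfect, Lemma~\ref{lm:offset} gives
\[
\sigma(s)\leqslant\max\{\beta^2,\,2\beta^3,\,2\beta^4+\beta^5\}<1.
\]

Now let $s$ be $3$-perfect, with children as in (\ref{eq:children}). It suffices to find bounds for the three children whose sum is at most $\beta^{-4}=2.8561$.

\textbf{Case A:} $x_4=b$ or $y_4=b$. The sequences of one child begin with the same symbol, and the sum is at most $2+\beta^2<2.6$.

\textbf{Case B:} $(x_4,y_4)=(a,c)$. In each child, some symbol has first positions $(1,2)$ or $(2,1)$. Each child therefore has exactly two admissible symbols, and the sum is at most $6\beta^3<2.74$.

\textbf{Case C:} $(x_4,y_4)$ is $(a,a)$, $(c,c)$ or $(c,a)$. In the first two cases, $s_b$ has two admissible symbols and is not $2$-perfect. In the third, $s_b=((c,c,\ldots),(a,a,\ldots))$. It then has either two admissible symbols, with costs at least $4,4$, or three, with costs at least $5,6,5$. In all cases $s_b\preceq\beta^3+\beta^4$, and the sum is at most $2+\beta^3+\beta^4<2.81$.
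\end{proof}

\section{Proof of Lemma~\ref{lm:q2}}\label{appC}

\begin{proof}
Here $\beta^4+\beta^6+\beta^8=1$. Rounded to five places, the powers that we need are
\[
\beta^3=0.56362,\quad\beta^4=0.46557,\quad\beta^5=0.38458,\quad\beta^6=0.31767,\quad\beta^7=0.26241.
\]
Put $w(e,f)=\beta^e+\beta^f$. If $x_1=y_1$, the only child forms a cut of weight $\beta^2<1$. So let $x_1\neq y_1$. We describe such a state by the run lengths of its two sequences, and write
\[
s=[a_1,a_2,\ldots\mid b_1,b_2,\ldots].
\]
Exchanging the two sides is a symmetry.

Both symbols are admissible in $s$. Choosing $y_1$ discards the first run of $\x$. Let $h\geqslant1$ be the length of the longest common prefix of $\y$ and the rest of $\x$. The tree does not branch again until these $h$ symbols have been matched. We call this path the \emph{left branch}, and $a_1+2h$, which may be infinite, the \emph{left cost}. We have
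\begin{equation}
h=\min\{a_2,b_1\}\ \text{ if }a_2\neq b_1,\qquad h\geqslant b_1+\min\{a_3,b_2\}\ \text{ if }a_2=b_1.\label{eq:h}
\end{equation}
The right branch and right cost are defined symmetrically.

We say that $s$ \emph{has costs $(e,f)$} if its left cost is at least $e$ and its right cost is at least $f$. Stopping each branch as soon as it reaches that cost gives a proper cut of weight at most $w(e,f)$. All costs quoted below are read off from (\ref{eq:h}) and its mirror image.

Both costs are always at least $3$. Unless they are exactly $\{3,3\}$ or $\{3,4\}$, there is a proper cut of weight at most
\begin{equation}
\max\{w(3,5),w(4,4)\}=w(3,5)<1.\label{eq:easy}
\end{equation}
By (\ref{eq:h}), and up to symmetry, the remaining states are of two types:
\[
\text{Type I: }[1,a,a_3,\ldots\mid1,b,b_3,\ldots],\ a,b\geqslant2;\qquad
\text{Type II: }[1,1,a_3,\ldots\mid2,b,b_3,\ldots],\ b\geqslant2.
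\]

\textbf{Case A:} The state is of Type I. Both branches cost $3$, and they lead to
\[
s_1=[a-1,a_3,\ldots\mid b,b_3,\ldots],\qquad s_2=[a,a_3,\ldots\mid b-1,b_3,\ldots].
\]
It suffices to find bounds for $s_1$ and $s_2$ whose sum is at most $1.774$, since $1.774<\beta^{-3}$. By symmetry we may assume that $a\leqslant b$, and that $a_3\leqslant b_3$ if $a=b=2$. The following table covers all possibilities. In its last row we use $s_1\preceq1$.
\[
\begin{array}{l|c|c|c}
\text{conditions}&\text{costs of }s_1&\text{costs of }s_2&\text{sum at most}\\\hline
a\geqslant3&(4,5)&(5,4)&1.701\\
a=2,\ b\geqslant4&(3,6)&(4,5)&1.732\\
a=2,\ b=3,\ a_3\geqslant2&(5,5)&(6,4)&1.553\\
a=2,\ b=3,\ a_3=b_3=1&(3,7)&(4,4)&1.758\\
a=2,\ b=3,\ a_3=1<b_3&(3,5)&(4,6)&1.732\\
a=b=2,\ 2\leqslant a_3\leqslant b_3&(5,4)&(4,5)&1.701\\
a=b=2,\ a_3=b_3=1&(3,6)&(6,3)&1.763\\
a=b=2,\ a_3=1<b_3&\text{not used}&(6,5)&1.703
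\end{array}
\]

\textbf{Case B:} The state is of Type II. The left branch costs $3$, the right branch costs $4$, and they lead to
\[
s_1=[a_3,a_4,\ldots\mid1,b,\ldots],\qquad s_2=[1,a_3,a_4,\ldots\mid b-1,b_3,\ldots].
\]
Since $b\geqslant2$, neither $s_1$ nor its mirror image is of Type II. If $s_1$ is not of Type I either, then (\ref{eq:easy}) and $s_2\preceq1$ give a proper cut of weight at most
\[
\beta^3w(3,5)+\beta^4=\beta^6+\beta^8+\beta^4=1.
\]

It remains to treat the case in which $s_1$ is of Type I. Then $a_3=1$ and $a_4\geqslant2$, so
\[
s_2=[1,1,a_4,\ldots\mid b-1,b_3,\ldots].
\]
We use $s_1\preceq1$. Since $\beta^3+0.93\beta^4<1$, it suffices to show that $s_2\preceq0.93$. When $b\geqslant3$, the left branch of $s_2$ costs $3$ and leads to $s_3=[a_4,a_5,\ldots\mid b-2,b_3,\ldots]$.

\textbf{Case B1:} $b=2$. Then $s_2$ has costs $(5,5)$ if $b_3=1$, and costs $(7,3)$ if $b_3\geqslant2$. Hence $s_2\preceq0.827$.

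\textbf{Case B2:} $b=3$ and $b_3=1$. Then $s_2$ has costs $(3,6)$, so $s_2\preceq0.882$.

\textbf{Case B3:} $b=3$ and $b_3=2$. Then $s_3$ has costs $(4,7)$ if $a_4=2$, and costs $(5,5)$ if $a_4\geqslant3$. Hence $s_3\preceq0.77$. The right cost of $s_2$ is $4$, so $s_2\preceq0.77\beta^3+\beta^4<0.9$.

\textbf{Case B4:} $b=3$ and $b_3\geqslant3$. Then $s_3$ has costs $(4,5)$. The right branch of $s_2$ costs $4$ and leads to $[1,a_4,\ldots\mid b_3-1,\ldots]$, which has costs $(5,4)$. Hence $s_2\preceq(\beta^3+\beta^4)\,w(4,5)<0.88$.

\textbf{Case B5:} $b\geqslant4$. Then $s_3$ has costs $(4,4)$, and the right cost of $s_2$ is at least $5$. Hence $s_2\preceq\beta^3w(4,4)+\beta^5<0.91$.

Every state therefore has a proper cut of bounded depth and weight at most $1$.
\end{proof}

\end{document}
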